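\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bF}{\mathbf F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}

\title{Torus actions and logarithms of automorphisms\\ of analytic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Zung's theorem on torus actions near a compact singular orbit of finite type of a real analytic integrable system, and of his theorem that the local automorphism group is virtually abelian. Each generator of the action is obtained from a vector field which is periodic on the orbit, by subtracting the logarithm of its return map. The finite type condition is used only to extend the action from the orbit to a compact fiber.

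\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte des deux th\'eor\`emes de Zung sur les actions toriques et les automorphismes pr\`es d'une orbite compacte d'un syst\`eme int\'egrable analytique. La condition de type fini ne sert qu'\`a prolonger l'action de l'orbite \`a une fibre compacte.

\medskip
\noindent{\bf Version fran\c caise abr\'eg\'ee}

\smallskip
\noindent
Fixons un point d'une orbite compacte $O$, de dimension $r$, d'un syst\`eme int\'egrable analytique r\'eel. Quitte \`a passer \`a un sous-groupe d'indice fini, tout automorphisme qui fixe ce point poss\`ede un logarithme formel qui pr\'eserve le syst\`eme. Ce logarithme converge, car apr\`es une homoth\'etie ses coefficients deviennent des diff\'erences de fonctions temps analytiques. On en d\'eduit que le groupe local d'automorphismes est virtuellement ab\'elien (Th\'eor\`eme~\ref{thm:aut}), puis qu'une action de $\bbT^r$ transitive sur $O$ existe pr\`es de $O$ (Th\'eor\`eme~\ref{thm:action}). Dans le cas de type fini, un argument de connexit\'e prolonge cette action le long de la fibre, si celle-ci est compacte.

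\section{Introduction}

On a real analytic manifold $M$ of dimension $m=p+q$, where $p\ge1$ and $q\ge0$, consider commuting analytic vector fields $\bX=(X_1,\dots,X_p)$ and analytic functions $\bF=(F_1,\dots,F_q)$ with $X_iF_j=0$. They form an \emph{analytic integrable system} if
\[
W=X_1\wedge\dots\wedge X_p \qquad\text{and}\qquad dF_1\wedge\dots\wedge dF_q
\]
are nonzero almost everywhere. In the \emph{Hamiltonian case}, the $X_i$ are moreover Hamiltonian for an analytic Poisson structure $\Pi$, which may be degenerate. A vector field or a diffeomorphism \emph{preserves} $(\bX,\bF)$ if it leaves each $X_i$ and each $F_j$ invariant. We call it a \emph{symmetry}, respectively an \emph{automorphism}, if in the Hamiltonian case it also preserves $\Pi$. For a $p$-tuple $a$ of numbers or functions we write $X_a=\sum a_iX_i$, and $\exp Z$ denotes the time-one map of a vector field $Z$.

Let $O$ be a compact orbit of the local $\bbR^p$-action generated by $\bX$. It is a torus, of some dimension $r$. Let $N$ be the connected component, containing $O$, of a fiber of $\bF$. The problem is to extend the translations of $O$ to a torus action by automorphisms near $O$ or near $N$. For a regular orbit this is the core of the Liouville--Mineur--Arnold theorem on action-angle variables. For Hamiltonian systems it was solved at nondegenerate orbits by Ito \cite{Ito} and Zung \cite{Z96}, and at degenerate orbits of corank one by Zung \cite{Z00}. In \cite{Z03}, Zung then treated all orbits satisfying the condition below; see also the survey \cite{Z04}. Kudryavtseva \cite{Ku} later gave criteria for the existence and persistence of such actions, in terms of periodic trajectories in the real or complex fiber.

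Extend the system to a small complexification of $M$, and let $N_\bbC\supset N$ be the corresponding connected component of the complex fiber.

\begin{defn}[\cite{Z03}]
The orbit $O$ is \emph{of finite type} if $N_\bbC$ is a finite union of orbits of the local $\bbC^p$-action and $\bF$ has a regular point on $N_\bbC$.
\end{defn}

\begin{theorem}\label{thm:action}
Let $O$ be a compact orbit of dimension $r$ of an analytic integrable system.
\begin{itemize}
\item[\rm(a)] A neighborhood of $O$ carries a real analytic action of $\bbT^r$ by automorphisms which is transitive on $O$. In particular, in the Hamiltonian case the action preserves $\Pi$.
\item[\rm(b)] If $O$ is of finite type and $N$ is compact, this action extends to an analytic action by automorphisms on a neighborhood of $N$.
\end{itemize}
\end{theorem}

Let $G_O$ be the group of germs along $O$ of analytic automorphisms mapping $O$ to itself. Let $G_O^0$ be the set of germs $\exp Z$, where $Z$ is an analytic symmetry defined near $O$ and tangent to $O$. (For $O$ of finite type the tangency is automatic, by Lemma~\ref{lem:poles}.)

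\begin{theorem}\label{thm:aut}
For every compact orbit $O$, the set $G_O^0$ is an abelian normal subgroup of finite index in $G_O$.
\end{theorem}

For $O$ of finite type, these are the two theorems of \cite{Z03}. The proof given there climbs a chain of complex orbits from $O$ to a regular orbit. At each step it lifts a closed geodesic of a flat affine structure, using a covering of a transversal cone by convex sets. The resulting action is then made real by conjugation, and Mineur's formula shows that it preserves $\Pi$.

Our proof needs none of these steps. If $\exp X_v$ is the identity on $O$, we write an iterate of it as $\exp Z$, with $Z$ a symmetry vanishing on $O$. Then a multiple of $X_v$, minus $Z$, is periodic. The existence of a formal $Z$ is a matter of linear algebra on jets (Section~2), and its convergence follows from the single identity \eqref{eq:key} (Section~3). The field $Z$ is real and preserves $\Pi$ by construction. Neither section uses the finite type condition. We have not found Theorem~\ref{thm:action}(a) or Theorem~\ref{thm:aut} in this generality in the literature.

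Several ingredients are borrowed. Lemma~\ref{lem:commute} is a formal version of \cite[Lemme 2.1]{Z03}, and the close relation between the two theorems was pointed out in that paper. Lemma~\ref{lem:formal} adapts the known fact that an iterate of a formal diffeomorphism embeds in a formal flow, and its usual proof by algebraic groups of jets \cite{Le,Bi,Ri}. Miranda and Zung \cite{MZ} used rescaling and logarithms of automorphisms at nondegenerate points. That integrability can force a formal symmetry to converge is the theme of \cite{Z02}, where the method is different.

\section{Automorphisms and formal logarithms}

\begin{lemma}\label{lem:commute}
Let $Z$ be a formal (resp.\ analytic) vector field at a point of $M$ which preserves $(\bX,\bF)$. Then $Z=X_a$, where the $a_i$ are uniquely determined quotients of formal (resp.\ convergent) power series, and $X_ja_i=0$. Any two such fields commute.
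\end{lemma}

\begin{proof}
Over the field of fractions, the $X_i$ form a basis of the common kernel of the $dF_j$. Hence $Z=X_a$, and $0=[X_j,Z]=\sum_i(X_ja_i)X_i$ gives $X_ja_i=0$. It follows that $[X_a,X_{a'}]=0$ for two such fields.
\end{proof}

We shall use the classical logarithm (see \cite[\S3]{IY}). A formal diffeomorphism $g$ with unipotent linear part equals $\exp Z$ for a unique formal vector field $Z=\log g$ which vanishes at the base point and has nilpotent linear part. As an operator on functions, $Z=-\sum_{k\ge1}(1-g^*)^k/k$. By uniqueness, $Z$ is invariant under every formal diffeomorphism commuting with $g$. Also, $Z$ preserves every tensor field $T$ preserved by $g$: the Taylor coefficients of $(\exp sZ)^*T-T$ are polynomials in $s$ which vanish on $\bbZ$.

Since $O$ is compact, $h_v=\exp X_v$ is defined near $O$ for every $v\in\bbR^p$. These maps lie in $G_O^0$, commute with $G_O$, and are transitive on $O$. Fix $x\in O$, let $G_x\subset G_O$ be its stabilizer, and put $\Lambda=\{v: h_v(x)=x\}$. Let $\fg$ be the space of real formal symmetries at $x$ which vanish at $x$ and are invariant under $h_v$ for all $v\in\Lambda$. It is abelian by Lemma~\ref{lem:commute}.

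\begin{lemma}\label{lem:formal}
There is a subgroup $G'\subset G_x$ of finite index such that the Taylor series at $x$ of each $g\in G'$ is $\exp Z$ for some $Z\in\fg$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $A_k$ be the group of $k$-jets of diffeomorphisms fixing $x$ which commute with the $k$-jets of the $h_v$, $v\in\Lambda$, and preserve the $(k-1)$-jets of $\bX$, $\bF$ and, in the Hamiltonian case, $\Pi$. It is a real algebraic group, so it has finitely many connected components \cite{Wh}. The Lie algebras $\fa_k$ of these groups have inverse limit $\fg$. As they are finite dimensional, the images of $\fa_l$ in each $\fa_k$ stabilize when $l$ grows, and the stable images map onto one another. We can therefore fix $l$ such that $\fa_l$ and $\fg$ have the same image in $\fa_1$.

Let $G'$ consist of the elements of $G_x$ whose $l$-jet lies in the identity component of $A_l$. It has finite index. The $l$-jet of $g\in G'$ is a product of exponentials of elements of $\fa_l$. By the choice of $l$, and since $\fg$ is abelian, $g$ has the same linear part as $\exp Z'$ for some $Z'\in\fg$. Then $\exp(-Z')\circ g$ is tangent to the identity, its logarithm $Z''$ lies in $\fg$, and $g=\exp(Z'+Z'')$.
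\end{proof}

\section{The convergence of logarithms}

Near a regular point there are time functions $\tau_i$ with $X_j\tau_i=\delta_{ij}$, and the coefficients of $Z=X_a$ are recovered from $g=\exp Z$ by $a=\tau\circ g-\tau$. After a rescaling, the same formula works at a singular point.

\begin{lemma}\label{lem:conv}
Let $Z$ be a formal vector field at a point of $M$, which vanishes at this point and preserves $(\bX,\bF)$. If $g=\exp Z$ converges, then so does $Z$.
\end{lemma}

\begin{proof}
Take coordinates $y$ centered at the point. Write $Z=X_a$ as in Lemma~\ref{lem:commute}, and let $A$ be the linear part of $Z$. Let $W_d\ne0$ be the homogeneous part of lowest degree $d$ of $W$. After a linear change of coordinates, $W_d(u_0)\ne0$ at $u_0=(1,0,\dots,0)$. We substitute $y=tu$ and work in the space of pairs $(t,u)$. A vector field $V$ becomes $V^t(u)=t^{-1}V(tu)$, with no component along $t$.

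\smallskip
\emph{A regular foliation.} For $t\ne0$ the span of the commuting fields $X_i^t$ is defined by the decomposable $p$-vector $t^{-d}W(tu)$, which is analytic across $t=0$ and equals $W_d(u)$ there. Hence this span extends to a regular analytic foliation near $\{t=0,\ W_d(u)\ne0\}$, with $t$ constant on the leaves. The lowest order terms of the identities $\mathcal L_ZW=0$ and $Z\wedge W=0$ say that the linear field $Au$ preserves $W_d$ and that $Au\wedge W_d(u)=0$. So the path
\[
\gamma(s)=(0,e^{sA}u_0),\qquad 0\le s\le1,
\]
stays in the domain of the foliation and lies in one leaf.

\smallskip
\emph{Time functions.} Call a function \emph{polar} if its product with some power of $t$ is analytic. In a foliated chart around a point of $\gamma$, the $X_i^t$ form a commuting frame on the plaques with $t\ne0$, and its determinant is a power of $t$ times a unit. The dual $1$-forms are therefore closed on these plaques and have polar coefficients. Integrating them along the plaques from a transversal, we get a polar map $\tau=(\tau_1,\dots,\tau_p)$ with
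\[
X_j^t\,\tau_i=\delta_{ij}.
\]
Any other germ of polar solution differs from $\tau$ by a function of the transverse coordinates, so it extends along its whole plaque. Thus a solution can be continued along $\gamma$. Denote its germ at $\gamma(s)$ by $\tau^s$.

\smallskip
\emph{The identity.} The formal flow of $Z^t$ is
\[
\phi_s(u)=t^{-1}(\exp sZ)(tu)=e^{sA}u+O(t),
\]
a power series in $t$ with coefficients analytic in $(s,u)$. By Taylor's formula, $\tau^s(t,\phi_s(u))$ is a well defined formal Laurent series in $t$, with coefficients analytic near $[0,1]\times\{u_0\}$. Its first two derivatives in $s$ are $Z^t\tau^s$ and $(Z^t)^2\tau^s$, evaluated at $(t,\phi_s(u))$. Now, as Laurent series in $t$ with coefficients meromorphic in $u$,
\[
Z^t=\sum a_i(tu)X_i^t,\qquad Z^t\tau^s=a(tu),\qquad (Z^t)^2\tau^s=(Za)(tu)=0.
\]
So $\tau^s(t,\phi_s(u))$ is affine in $s$, with derivative $a(tu)$ at $s=0$. Comparing $s=1$ with $s=0$ gives
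\begin{equation}\label{eq:key}
a(tu)=\tau^1\bigl(t,\,t^{-1}g(tu)\bigr)-\tau^0(t,u).
\end{equation}

Since $g$ converges, the right side is a polar function near $(0,u_0)$. Hence the power series $Z(tu)=\sum a_i(tu)X_i(tu)$ converges near $(0,u_0)$. Write $Z=\sum Z_\alpha y^\alpha$ and take $u=(1,z_2,\dots,z_m)$. Then $\sum Z_\alpha t^{|\alpha|}z_2^{\alpha_2}\cdots z_m^{\alpha_m}$ converges near the origin. Its monomials are distinct, so $|Z_\alpha|\le C^{2|\alpha|+1}$ for some $C$, and $Z$ converges.
\end{proof}

\section{Proof of Theorems \ref{thm:action} and \ref{thm:aut}}

Let $g\in G'$. By Lemmas~\ref{lem:formal} and~\ref{lem:conv}, $g=\exp Z$ near $x$ for a convergent $Z\in\fg$. The germ $(h_v)_*Z$ depends only on the point $h_v(x)\in O$, because $Z$ is invariant under $\Lambda$. The germs at nearby points of $O$ agree, because $Z$ commutes with the $X_i$. They thus define an analytic field near $O$, and by analytic continuation we obtain:
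\begin{equation}\label{eq:log}
\text{\emph{each $g\in G'$ is $\exp Z$ for an analytic symmetry $Z$ near $O$ which vanishes on $O$.}}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Symmetries commute by Lemma~\ref{lem:commute}, so $G_O^0$ is an abelian group. It is normal because $g\circ\exp Z\circ g^{-1}=\exp(g_*Z)$. It is transitive on $O$, so $G_O=G_O^0G_x$, and it contains $G'$ by \eqref{eq:log}. Hence its index is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}\,{\rm(a)}]
Since $O\cong\bbR^p/\Lambda$ is compact, there are $v_1,\dots,v_r\in\Lambda$ such that the $X_{v_j}$ form a frame on $O$. Replacing them by positive multiples, we may assume that $h_{v_j}\in G'$. By \eqref{eq:log}, $h_{v_j}=\exp Z_j$ with $Z_j$ a symmetry vanishing on $O$. The fields
\[
Y_j=X_{v_j}-Z_j\qquad(1\le j\le r)
\]
are commuting symmetries. They equal $X_{v_j}$ on $O$, and $\exp Y_j=\mathrm{id}$ near $O$. Their flows give the required action, on the saturation of a small neighborhood of $O$.
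\end{proof}

The finite type condition enters only through the next lemma, and the regular point on $N_\bbC$ is not needed.

\begin{lemma}\label{lem:poles}
Suppose that $N_\bbC$ is a finite union of orbits. If $X_a$ is an analytic vector field preserving $(\bX,\bF)$ near a point $\xi\in N$, then $a$ is analytic near $\xi$ and constant on $N$ near $\xi$.
\end{lemma}

\begin{proof}
We complexify. Suppose that some $a_i$ has a pole along a hypersurface $H$ through $\xi$. By Cramer's rule $W$ vanishes on $H$. So $H\cap N_\bbC$ is covered by finitely many orbits of dimension less than $p$. By upper semicontinuity of the fiber dimension, all fibers of $\bF|_H$ near $\xi$ have dimension at most $p-1$. Since $\dim H=p+q-1$, the generic rank of $\bF|_H$ is $q$. At a generic point of $H$ there are thus coordinates $(z,F_1,\dots,F_q,\dots)$ with $H=\{z=0\}$. But $a_i$ is a first integral, so $da_i\wedge dF_1\wedge\dots\wedge dF_q=0$. Hence $a_i$ does not depend on $z$ and has no pole along $H$, a contradiction.

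Being locally constant on each orbit, $a$ takes only countably many values on a small connected neighborhood of $\xi$ in $N_\bbC$. It is therefore constant there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}\,{\rm(b)}]
Let $Y$ be one of the $Y_j$. By Lemma~\ref{lem:poles}, $Y=X_a$ near $x$ with $a$ analytic. Put $w=a(x)$ and $\psi=\exp X_w$. This map is defined near $N$, since $N$ is compact. Let $S$ be the set of $\xi\in N$ near which
\[
\psi=\exp X_b\quad\text{for some analytic first integrals $b=(b_1,\dots,b_p)$ with $b(\xi)=0$.}
\]
For $\xi\in S$, the linear part $\sum X_i(\xi)\otimes db_i(\xi)$ of $X_b$ has square zero, because $X_ib_j=0$. So $D\psi(\xi)$ is unipotent, $X_b$ is the logarithm of $\psi$ at $\xi$, and the germ $b$ is unique. The set $S$ contains $x$, with $b=w-a$. It is open in $N$, because $b$ vanishes on $N$ near $\xi$ by Lemma~\ref{lem:poles}.

To see that $S$ is closed, let $\xi$ be a limit of points $\eta\in S$. Then $\psi(\xi)=\xi$ and $D\psi(\xi)$ is unipotent. By Lemmas~\ref{lem:conv} and~\ref{lem:poles}, the logarithm of $\psi$ at $\xi$ is an analytic field $Z=X_{b'}$, with $b'$ analytic. It remains to show that $b'(\xi)=0$. In local coordinates,
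\[
\psi(y)-y=\int_0^1Z\bigl((\exp sZ)(y)\bigr)\,ds=\Bigl(\int_0^1D(\exp sZ)(y)\,ds\Bigr)Z(y).
\]
The matrix in parentheses is unipotent at $y=\xi$, hence invertible nearby. So $Z(\eta)=0$ for $\eta\in S$ close to $\xi$. The eigenvalues of $DZ(\eta)$ are close to $0$, and their exponentials are the eigenvalues of $D\psi(\eta)$, which equal $1$. They therefore vanish, and $Z$ is also the logarithm of $\psi$ at $\eta$. Thus $b'(\eta)=0$, and $b'(\xi)=0$ by continuity.

As $N$ is connected, $S=N$. By uniqueness the germs $b$ glue to first integrals near $N$ which vanish on $N$. The field $X_{w-b}$ extends $Y$, and its time-one map $\psi\circ\exp(-X_b)$ is the identity near $N$. It is a symmetry on a connected neighborhood of $N$, by analytic continuation from $x$. The extensions of $Y_1,\dots,Y_r$ commute, and they generate the required action near $N$.
\end{proof}

\noindent{\it Remark.} Without the finite type condition, the generators may have coefficients with poles. On $\bbT^1\times\bbR^2$ take $X_1=\partial_\theta+y_1\partial_{y_1}$, $X_2=y_1y_2\,\partial_{y_1}$, $F=y_2$ and $O=\{y_1=y_2=0\}$. The circle action near $O$ is generated by $\partial_\theta=X_1-X_2/F$.

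\end{document}
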